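\documentclass[british]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{notation*}{Notation}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\PT}{\P_{\T}}
\newcommand{\e}{\mathrm{e}}

\title{A short proof of survival for a long-range contact process\\ in a random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an infection on a randomly diluted line which spreads with polynomially decaying probabilities and is interrupted by random lockdowns. Jahnel and Vu proved that it survives whenever recovery is sufficiently rare. We give a short proof of their theorem for the full range of parameters. The Harris inequality takes care of the dilution, and the lockdowns are handled by one induction on the probability of crossing a rectangle.
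\end{abstract}

\section*{Introduction}

The contact process \cite{Har74} describes an infection which passes between individuals and from which they recover at random. In discrete time it is an oriented percolation model, and survival means that there is an infinite open directed path. In a homogeneous environment, survival at low recovery rates follows from a contour count. Matters are harder if the environment contains defects which affect one site at all times, or all sites at one time.

Bramson, Durrett and Schonmann \cite{BDS91} treated defects of the first kind, and Kesten, Sidoravicius and Vares \cite{KSV22} those of the second. For undirected percolation on $\Z^2$, Hoffman \cite{Hof05} allowed defects in both directions at once. Jahnel and Vu \cite{JV23} introduced a long-range contact process with both kinds of defects and proved its survival by extending Hoffman's method. They merge the defects in space and in time into bands, regularise the bands, build boxes with designated inputs and outputs, and cross the temporal bands by a further ``drilling'' induction. We know of no other proof of their theorem.

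Closest to our approach is the work of Hil\'ario, S\'a, Sanchis and Teixeira \cite{HSST23}. They simplified the proofs of Hoffman's theorem and of the result of \cite{KSV22}, both about nearest-neighbour models, by replacing the bands with a deterministic hierarchy of intervals carrying recursively defined weights. We borrow this device: Definition \ref{def:windows} is their rule with the smallest weight raised from $0$ to $1$. We control the weights by an exponential moment, as is customary for recursions of Derrida--Retaux type \cite{CEGM84,DR14}. The picture of blocks which reinfect each other through long edges appears, without a random environment, in the work of Athreya and Swart \cite{AS10} on the hierarchical group.

Our contribution is the percolation part of the argument. We record only the probability that a rectangle has \emph{some} crossing, and never where crossings start or end or how many there are. Nothing about the spatial environment is used beyond the probability that a single site is inhabited. Apart from elementary probability, the only result we quote is the Harris inequality.

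The rest of this note has three parts:
\begin{itemize}
\item Section \ref{sec:main} contains the model, the theorem and the idea of the proof.
\item Section \ref{sec:skeleton} states the auxiliary results and derives the theorem from them.
\item Sections \ref{sec:environment} and \ref{sec:percolation} prove the auxiliary results on the environment and on crossings, respectively.
\end{itemize}

\section{The long-range contact process (LoRaC)}\label{sec:main}

\subsection{The model and the theorem}

Each site of $\Z$ either holds a house or is empty, and on each day there either is a lockdown or not. An infected house can infect other houses on days without lockdown, and it recovers with probability $1-p$ per day.

\begin{defn}[The LoRaC, \cite{JV23}]
Fix $q^{(t)},q^{(x)},p\in(0,1)$ and $\alpha>1$. Let $(\T_t)_{t\in\Z}$, $(\X_x)_{x\in\Z}$ and $(U_{t,x})_{t,x\in\Z}$ be independent $\{0,1\}$-valued random variables with\footnote{We let $q^{(t)}$ and $q^{(x)}$ be the probabilities of a lockdown and of an empty site. The opposite convention gives the same theorem, since all values in $(0,1)$ are covered.}
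\[
\P(\T_t=0)=q^{(t)},\qquad \P(\X_x=0)=q^{(x)},\qquad \P(U_{t,x}=1)=p\,.
\]
The time $t$ is \textbf{good} if $\T_t=1$. The vertex $(t,x)\in\Z\times\Z$ is \textbf{open} if $\X_x=U_{t,x}=1$. Given all these variables, the directed edges $(t,x)\to(t+1,y)$ are \textbf{open} independently, with probability $(1+|y-x|)^{-\alpha}$ if $t$ is good and with probability $\mathbf{1}\{x=y\}$ otherwise.
\end{defn}

\begin{defn}[Percolation]
A directed path is \textbf{open} if all its vertices and edges are. The LoRaC \textbf{percolates} if an infinite open path exists almost surely.
\end{defn}

\begin{thm}[Survival, {\cite[Theorem 4]{JV23}}]\label{thm:survival}
For all $q^{(t)},q^{(x)}\in(0,1)$ and $\alpha>1$, there is $p_c\in(0,1)$ such that the LoRaC percolates for every $p>p_c$.
\end{thm}

Our proof relies on the polynomial decay of the edge probabilities. It does not address the conjectures of \cite{JV23}, one of which concerns exponential decay.

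\subsection{Idea of proof}

\begin{enumerate}
\item We condition on the lockdowns but not on the houses. Crossings of disjoint spatial strips are then independent, and any crossing events are positively correlated.
\item Widening a strip by a large factor $m$ multiplies a small crossing probability by about $m$.
\item Two open paths which run side by side during many good times are very likely to be joined by a long edge. So crossings of overlapping time intervals can be concatenated like the legs of a relay race.
\item We divide time into windows of level $k=0,1,\dots$ and give each a weight. For a constant $\theta$, we claim that \emph{every} union of consecutive level $k$ windows is crossed in width $(2m)^k$ with probability at least $\theta^{\text{total weight}}$.
\item To reach level $k+1$, we split the union into legs which overlap in windows of minimal weight, apply Point 2 to each leg and join the legs by Point 3.
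\end{enumerate}
As the claim covers unions of any length, a cluster of lockdowns always lies within a single leg and never has to be taken apart. This is why no drilling is needed.

\section{Proof skeleton}\label{sec:skeleton}

\begin{notation*}
Intervals are intervals of integers. For a time interval $V$, let $g(V)$ be the number of good times in $V$. We write $\PT$ for the conditional law given $\T=(\T_t)_{t\in\Z}$. Under $\PT$, the variables $\X_x$, $U_{t,x}$ and the states of the edges are all independent, and their joint law is invariant under spatial shifts.
\end{notation*}

\subsection{Crossings}

\begin{defn}[Crossing probability]
Let $I=[s,t)$ be a time interval and $S$ a finite spatial interval. A \textbf{crossing} of $I$ in $S$ is an open path $(s,x_s)\to\dots\to(t,x_t)$ with $x_s,\dots,x_t\in S$. For $w\in\N=\{1,2,\dots\}$, we set
\[
f(I,w):=\PT\big(\text{there is a crossing of $I$ in $[0,w)$}\big)\,.
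\]
\end{defn}

Crossings in disjoint spatial intervals depend on disjoint sets of variables. Cutting $[0,nw)$ into $n$ intervals of length $w$ therefore gives the \textbf{widening inequality}
\begin{equation}\label{eq:widening}
f(I,nw)\geq1-\big(1-f(I,w)\big)^n\geq1-\e^{-nf(I,w)}\,.
\end{equation}
The next lemma is its counterpart in the time direction.

\begin{lem}[Relay]\label{lem:relay}
Let $I_0,\dots,I_r$ be time intervals and $w_0,\dots,w_r\in\N$. Let $V_1,\dots,V_r$ be disjoint time intervals, in increasing order, with $V_j\subset I_{j-1}\cap I_j$. Set $w:=\max_jw_j$. Then, with $\PT$-probability at least
\begin{equation}\label{eq:relay}
\prod_{j=0}^{r}f(I_j,w_j)\cdot\prod_{j=1}^{r}\bigg(1-\exp\Big(-\frac{g(V_j)}{(w_{j-1}+w_j)^{\alpha}}\Big)\bigg)\,,
\end{equation}
there is an open path from the start of $I_0$ to the end of $I_r$ which stays in $[-w,w)$. For infinite sequences ($r=\infty$), the product \eqref{eq:relay} is a lower bound for the $\PT$-probability that an infinite open path exists.
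\end{lem}

\subsection{Grouping the lockdowns}

\noindent\fbox{\begin{minipage}{\dimexpr\linewidth-2\fboxsep-2\fboxrule\relax}
Set $\theta:=(1-q^{(x)})/2$. Choose an integer $m\geq2$ so large that
\begin{equation}\label{eq:m}
L:=2m,\qquad b:=\lceil L^{2\alpha}\rceil+1,\qquad\eta:=\exp(-m\theta^6)\qquad\text{satisfy}\qquad3b\eta\leq\tfrac12\,.
\end{equation}
Next, choose $\ell\in\N$ so large that
\begin{equation}\label{eq:ell}
\P\big(g([0,\ell))<b-1\big)\leq(4b)^{-5}\,.
\end{equation}
Finally, set $p_c:=2^{-1/(\ell+1)}$ and assume $p>p_c$ from now on.
\end{minipage}}

\medskip
The first choice is possible because $b$ grows polynomially in $m$, and the second by the law of large numbers.

\begin{defn}[Windows and weights]\label{def:windows}
For $k\geq0$, the $k$ \textbf{windows} are the time intervals $[i\ell b^k,(i+1)\ell b^k)$, $i\in\Z$. Each $k+1$ window is the \textbf{parent} of the $b$ many $k$ windows it contains, its \textbf{children}. We define recursively a \textbf{weight} $H(V)\in\N$ for each window $V$, and call $V$ \textbf{light} if $H(V)=1$ and \textbf{heavy} otherwise.
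\begin{itemize}
\item A $0$ window $V$ has weight $1$ if $g(V)\geq b-1$, and weight $2$ otherwise.
\item A heavy window $V$ is \textbf{lonely} if it is the only heavy child of its parent. The \textbf{reduced weight} $h(V)\geq0$ of a heavy window is $H(V)-2$ if $V$ is lonely, and $H(V)$ otherwise.
\item A $k+1$ window $W$ has weight
\begin{equation}\label{eq:weight}
H(W):=1+\sum_{V\text{ heavy child of }W}h(V)\,.
\end{equation}
\end{itemize}
If $I$ is a finite union of $k$ windows, $H_k(I)$ denotes the sum of their weights.
\end{defn}

\begin{lem}[Properties of windows]\label{lem:windows}
For every $k\geq0$:
\begin{enumerate}
\item A light $k$ window contains at least $L^{2\alpha(k+1)}$ good times.
\item In a run of consecutive heavy $k$ windows, only the first and the last can be lonely.
\item Any given $k$ window is heavy with probability at most $2^{-k}$.
\end{enumerate}
\end{lem}

\subsection{From crossings to percolation}

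The following estimate holds for every realisation of $\T$.

\begin{prop}[Crossing estimate]\label{prop:crossing}
If $k\geq0$ and $I$ is a nonempty finite union of consecutive $k$ windows, then
\[
f(I,L^k)\geq\theta^{H_k(I)}\,.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:survival}]
For $k\geq1$, let
\[
I_k:=[0,2\ell b^k)\,,\qquad V_k:=[\ell b^{k-1},2\ell b^{k-1})\,,\qquad w_k:=kL^k\,.
\]
The $V_k$ are disjoint and in increasing order, and $V_{k+1}$ is the second of the two $k$ windows forming $I_k$. In particular, $V_{k+1}\subset I_k\cap I_{k+1}$. By Lemma \ref{lem:windows} Point 3 and Borel--Cantelli, for almost every $\T$ there is $K\geq1$ such that both $k$ windows in $I_k$ are light for all $k\geq K$. Fix such a $\T$.

For $k\geq K$, Proposition \ref{prop:crossing} and \eqref{eq:widening} give $f(I_k,w_k)\geq1-(1-\theta^2)^k$. For $k>K$, Lemma \ref{lem:windows} Point 1 and $L\geq4$ give
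\[
\frac{g(V_k)}{(w_{k-1}+w_k)^{\alpha}}\geq\frac{L^{2\alpha k}}{(2kL^k)^{\alpha}}=\Big(\frac{L^k}{2k}\Big)^{\alpha}\geq k\,.
\]
For any $n\geq K$, Lemma \ref{lem:relay} applied to $I_n,I_{n+1},\dots$ now shows that
\[
\PT(\text{there is an infinite open path})\geq\prod_{k\geq n}\big(1-(1-\theta^2)^k\big)\big(1-\e^{-k}\big)\,.
\]
The right-hand side tends to $1$ as $n\to\infty$. Averaging over $\T$ proves the theorem.
\end{proof}

\section{Details: the environment}\label{sec:environment}

\begin{proof}[Proof of Lemma \ref{lem:windows}]
\emph{Point 1.} A window with two or more heavy children has weight at least $5$, so a light $k+1$ window has at least $b-1$ light children. By induction, a light $k$ window contains at least $(b-1)^{k+1}\geq L^{2\alpha(k+1)}$ good times.

\emph{Point 2.} Any other window of the run has two heavy neighbours, and at least one of them has the same parent as it does.

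\emph{Point 3.} The weights of the $k$ windows are iid, since each is the same function of the $\T_t$ inside that window. Set $\lambda:=4b$ and, for a $k$ window $V$,
\[
u_k:=\E\big[\lambda^{H(V)}\mathbf{1}\{V\text{ is heavy}\}\big]\,.
\]
It suffices to show that $u_k\leq2^{-k}\lambda^{-3}$. For $k=0$, this follows from \eqref{eq:ell}. A heavy $k+1$ window has $j\geq1$ heavy children. By \eqref{eq:weight}, its weight is the sum of their weights minus $1$ if $j=1$, and plus $1$ if $j\geq2$. We sum over the at most $b^j$ possible sets of $j$ heavy children. If $u_k\leq\lambda^{-3}$, this gives
\[
u_{k+1}\leq\frac{bu_k}{\lambda}+\lambda\sum_{j\geq2}(bu_k)^j\leq\frac{u_k}{4}+2\lambda b^2u_k^2\leq\frac{u_k}{4}+\frac{u_k}{8}\leq\frac{u_k}{2}\,,
\]
which completes the induction.
\end{proof}

\section{Details: crossings}\label{sec:percolation}

\subsection{Joining crossings}

We use the Harris inequality \cite{Har60}: if $E_0,\dots,E_r$ are increasing events depending on finitely many independent $\{0,1\}$-valued random variables, then the probability of their intersection is at least the product of their probabilities. Letting $r\to\infty$ extends this to sequences of events which each depend on finitely many variables.

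\begin{proof}[Proof of Lemma \ref{lem:relay}]
We place the legs on alternating sides of the origin. Let $S_j:=[0,w_j)$ for even $j$ and $S_j:=[-w_j,0)$ for odd $j$, and let $E_j$ be the event that $I_j$ has a crossing in $S_j$. Each $E_j$ is increasing in the $\X_x$, the $U_{t,x}$ and the states of the edges. By the Harris inequality and shift invariance,
\[
\PT\Big(\bigcap_jE_j\Big)\geq\prod_jf(I_j,w_j)\,.
\]

Call an edge a \emph{bridge} if exactly one of its endpoints has a negative spatial coordinate. Condition on everything except the states of the bridges. This determines all $E_j$. If they all occur, let $t\mapsto(t,\gamma_j(t))$ be the lexicographically first crossing of $I_j$ in $S_j$. For each $j\geq1$ and each good time $t\in V_j$, the edge
\[
\big(t,\gamma_{j-1}(t)\big)\to\big(t+1,\gamma_j(t+1)\big)
\]
is a bridge of spatial length at most $w_{j-1}+w_j-1$. It is therefore open with conditional probability at least $(w_{j-1}+w_j)^{-\alpha}$. These bridges start at distinct times, so they are distinct and conditionally independent. Hence, with conditional probability at least the second product in \eqref{eq:relay}, every $V_j$ contains a time $t_j$ whose bridge is open.

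In that case $t_1<t_2<\dots$, and we obtain the required path by starting along $\gamma_0$ and changing from $\gamma_{j-1}$ to $\gamma_j$ over the bridge at time $t_j$.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Proposition \ref{prop:crossing}]
Let $k=0$ and let $I$ consist of $n$ windows. The edges $(t,0)\to(t+1,0)$ are always open, so
\[
f(I,1)=(1-q^{(x)})\,p^{n\ell+1}\geq\big((1-q^{(x)})\,p^{\ell+1}\big)^n\geq\theta^n\geq\theta^{H_0(I)}\,.
\]
Now assume the claim for $k$, and let $I$ be a union of $n$ consecutive $k+1$ windows.

\smallskip
\emph{Step 1: Splitting into legs.} Let $V_1,\dots,V_r$ be the light $k$ windows in $I$, in increasing order, so that $0\leq r\leq nb$. Then
\[
I=R_0\cup V_1\cup R_1\cup\dots\cup V_r\cup R_r\,,
\]
listed in order of time, where each $R_j$ is a possibly empty run of heavy $k$ windows. With $V_0:=V_{r+1}:=\emptyset$, define the legs
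\[
I_j:=V_j\cup R_j\cup V_{j+1}\,,\qquad0\leq j\leq r\,.
\]
Let $h_j$ be the sum of the reduced weights of the $k$ windows in $R_j$. Summing \eqref{eq:weight} over the $k+1$ windows in $I$ gives
\begin{equation}\label{eq:total}
H_{k+1}(I)=n+\sum_{j=0}^rh_j\,.
\end{equation}
The leg $I_j$ contains at most two light $k$ windows and, by Lemma \ref{lem:windows} Point 2, at most two lonely ones. Hence $H_k(I_j)\leq h_j+2\cdot1+2\cdot2=h_j+6$.

\smallskip
\emph{Step 2: Widening each leg.} The induction hypothesis gives $f(I_j,L^k)\geq\theta^{h_j+6}$. By \eqref{eq:widening},
\[
f(I_j,mL^k)\geq1-\exp\big(-m\theta^6\cdot\theta^{h_j}\big)\geq(1-\eta)\,\theta^{h_j}\,,
\]
where we used that the concave function $s\mapsto1-\eta^s$ is at least $(1-\eta)s$ for $s\in[0,1]$.

\smallskip
\emph{Step 3: Joining the legs.} We apply Lemma \ref{lem:relay} with $w_j=mL^k$ for all $j$. It yields a crossing of $I$ in $[-mL^k,mL^k)$, which has width $L^{k+1}$. By Lemma \ref{lem:windows} Point 1,
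\[
\frac{g(V_j)}{(w_{j-1}+w_j)^{\alpha}}\geq\frac{L^{2\alpha(k+1)}}{L^{\alpha(k+1)}}\geq m\,,
\]
so each factor of the second product in \eqref{eq:relay} is at least $1-\e^{-m}\geq1-\eta$. Since $2r+1\leq3bn$, and $(1-\eta)^{3b}\geq1-3b\eta\geq\frac12\geq\theta$ by \eqref{eq:m}, we conclude with \eqref{eq:total} that
\[
f(I,L^{k+1})\geq(1-\eta)^{2r+1}\,\theta^{\sum_jh_j}\geq\theta^{\,n+\sum_jh_j}=\theta^{H_{k+1}(I)}\,.\qedhere
\]
\end{proof}

\begin{thebibliography}{CEGM84}

\bibitem[AS10]{AS10}
S.~R. Athreya and J.~M. Swart. Survival of contact processes on the hierarchical group. \emph{Probab. Theory Related Fields} 147 (2010), 529--563.

\bibitem[BDS91]{BDS91}
M.~Bramson, R.~Durrett and R.~H. Schonmann. The contact process in a random environment. \emph{Ann. Probab.} 19 (1991), 960--983.

\bibitem[CEGM84]{CEGM84}
P.~Collet, J.-P. Eckmann, V.~Glaser and A.~Martin. Study of the iterations of a mapping associated to a spin glass model. \emph{Comm. Math. Phys.} 94 (1984), 353--370.

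\bibitem[DR14]{DR14}
B.~Derrida and M.~Retaux. The depinning transition in presence of disorder: a toy model. \emph{J. Stat. Phys.} 156 (2014), 268--290.

\bibitem[Har60]{Har60}
T.~E. Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.} 56 (1960), 13--20.

\bibitem[Har74]{Har74}
T.~E. Harris. Contact interactions on a lattice. \emph{Ann. Probab.} 2 (1974), 969--988.

\bibitem[Hof05]{Hof05}
C.~Hoffman. Phase transition in dependent percolation. \emph{Comm. Math. Phys.} 254 (2005), 1--22.

\bibitem[HSST23]{HSST23}
M.~R. Hil\'ario, M.~S\'a, R.~Sanchis and A.~Teixeira. A new proof for percolation phase transition on stretched lattices. arXiv:2311.14644 (2023).

\bibitem[JV23]{JV23}
B.~Jahnel and A.~D. Vu. A long-range contact process in a random environment. arXiv:2310.12061 (2023).

\bibitem[KSV22]{KSV22}
H.~Kesten, V.~Sidoravicius and M.~E. Vares. Oriented percolation in a random environment. \emph{Electron. J. Probab.} 27 (2022), no.~82, 1--49.

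\end{thebibliography}

\end{document}
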